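\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\renewcommand{\P}{\mathsf{P}}
\newcommand{\EP}{\mathsf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bT}{\boldsymbol{T}}
\newcommand{\pp}[1]{\epsilon_{#1}}
\newcommand{\wc}{\Rightarrow}
\newcommand{\med}{\operatorname{med}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{exnum}{Example}[section]
\newenvironment{pf}[1][Proof]{\begin{proof}[\textit{\textbf{#1}}]}{\end{proof}}
\numberwithin{equation}{section}

\title{When the Tail Chain Determines the Extremes of a Markov Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

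\begin{document}

\begin{abstract}
The extremal index of a Markov chain is customarily computed from its tail chain, under mixing and anticlustering assumptions on the whole process. We determine when these assumptions are superfluous. Consider the stationary ergodic chains on $[0,\infty)$ whose bivariate law is regularly varying, in total variation, with a given limit other than perfect dependence. The tail chain gives the extremal index of all of them if and only if the logarithm of its step satisfies Cram\'er's condition and the limit measure leaves at least one axis uncharged. In that case it also gives the point process limit, with no mixing, drift, regularity or Harris recurrence hypothesis. The sufficiency extends to chains in $\R^d$. Weak convergence of the kernel is enough for monotone chains, but not in general. The proofs rest on a Hardy inequality that is stable under small perturbations at every scale.
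\end{abstract}

\maketitle

\section{Introduction}

Under a domain of attraction condition on its kernel, a Markov chain leaving a high level resembles a multiplicative random walk, the \emph{tail chain}, for any fixed number of steps. The main use of this approximation is to describe clusters of extremes. If the marginal tail has index $\alpha$ and the walk has iid steps $\xi_n\sim G$, the extremal index is expected to be
\begin{equation}\label{eqtheta}
\theta_G=\P\Big[Y\sup_{n\ge1}\xi_1\cdots\xi_n\le1\Big],
\end{equation}
where $Y$ is an independent Pareto$(\alpha)$ variable. The formula is due to Smith \cite{smith}. It was developed by Perfekt \cite{perfekt94,perfekt97} and Yun \cite{yun}, and it underlies the statistical use of Markov models for exceedances \cite{stc}. General forms of the finite-dimensional theory are given by Segers \cite{segers}, Resnick and Zeber \cite{rz}, and Janssen and Segers \cite{js}.

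An extremal index, however, concerns time spans that grow with the threshold, and over such spans the approximation gives no information. The gap has been closed by further hypotheses. One is a mixing condition, usually obtained from Harris recurrence. The other is an \emph{anticlustering} condition, which forbids a return to the threshold after the tail chain has died away \cite{smith,perfekt94,dh,bs}. Anticlustering can be deduced from suitable geometric drift conditions \cite{rrss,mw,ksw}. In the regenerative approach \cite{rootzen}, which is the route proposed at the end of \cite{rz} and followed in \cite{rz2}, its place is taken by conditions on whole cycles. All of these go beyond the joint tail of two consecutive observations, which is the only ingredient of \eqref{eqtheta}.

We ask when that joint tail suffices. Suppose that the rescaled law of $(X_0,X_1)$ converges in total variation, as it does when densities converge. The answer, Theorem \ref{thmmain}, is that \eqref{eqtheta} holds for every ergodic chain with the given limit exactly when two conditions are met. The first is Cram\'er's condition on $\log\xi$. The second is that $G(\{0\})=0$ or $\EP\xi^\alpha=1$, so that the chain cannot both leave and enter the extreme states abruptly. No rate of convergence is needed, and nothing beyond ergodicity is asked of the chain at moderate levels. If the first condition fails, the extremal index can be zero. If only the second fails, the index is bounded away from zero but \eqref{eqtheta} can be wrong. To our knowledge, both the criterion and the removal of the anticlustering hypothesis are new.

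The difficulty is that a descent from level $t$ crosses about $\log t$ scales, and the approximation errors on these scales need not be summable. We therefore do not follow the descent. Instead we bound the Dirichlet energy of the probability of returning above $t$, and compare the \emph{medians} of this function on neighbouring scales. In that comparison the approximation error disappears. Several of the tools are borrowed. Energy bounds for hitting probabilities are standard in metastability \cite{bdh}, Hardy inequalities for chains on a half-line appear in \cite{miclo}, and the truncation device goes back to Maz'ya \cite{mazya}. Our condition (P) below is an analogue of the local spectral gap of \cite{bis}.

After stating the criterion, we prove the Hardy inequality and use it to obtain point process limits, first in $\R^d$ and then on the half-line. Monotone kernels are treated by the same method. Three examples then supply the converse statements and show that the weak convergence hypotheses of \cite{rz} do not determine the extremal index.

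\subsection{Notation and Conventions}

Throughout, $\bX=(X_n)_{n\in\Z}$ is a stationary ergodic Markov chain in $\R^d$ with kernel $K$ and marginal law $\pi$ of unbounded support. Fix a norm $|\cdot|$ and put
\[
\Fb(t)=\P[|X_0|>t],\qquad M_n=\max_{1\le k\le n}|X_k|.
\]
When $\Fb$ is regularly varying, $b(n)$ satisfies $n\Fb(b(n))\to1$. We write $\pp{x}$ for a point mass, $\mu(f)=\int f\,d\mu$, and $\|\mu\|_W$ for the total variation of $\mu$ on $W$. All sets and functions are Borel.

Let $\nu_\alpha(x,\infty)=x^{-\alpha}$ with $\alpha>0$. The measure $\nu$ on $\R^d\setminus\{0\}$ is $\nu_\alpha(dr)\sigma(d\vartheta)$ in polar coordinates, with $\sigma$ a probability on the unit sphere. A \emph{tail kernel} is a Markov kernel $K^*$ with $K^*(ux,u\,\cdot)=K^*(x,\cdot)$ for $u>0$ and $K^*(0,\cdot)=\pp0$. The tail chain $\bT$ has kernel $K^*$. A subscript on $\P$ or $\EP$ gives the initial state of either chain. Without a subscript, $T_0$ has the law $\nu$ restricted to $\{|x|>1\}$. We may then write $T_n=Y\Theta_n$, where $\Theta$ is the $K^*$-chain started from $\sigma$ and $Y$ is an independent Pareto$(\alpha)$ variable. On the half-line, $\nu=\nu_\alpha$ and $K^*(x,\cdot)$ is the law of $x\xi$, where $\xi\sim G$ takes values in $[0,\infty)$.

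The point processes
\[
N_n=\sum_{k\ge1}\pp{(k/n,\,X_k/b(n))}
\]
live on $[0,\infty)\times\big([-\infty,\infty]^d\setminus\{0\}\big)$, with the vague topology. For $f\ge0$ vanishing near the origin, set
\[
\Psi_k(f)=\int\nu(dx)\,\big(1-e^{-f(x)}\big)\,\EP_x\exp\Big(-\sum_{j=1}^kf(T_j)\Big),\qquad \Psi(f)=\lim_{k\to\infty}\Psi_k(f).
\]
We say that \emph{the tail chain governs the extremes of} $\bX$ if $N_n\wc N$, where
\[
\EP e^{-N(f)}=\exp\Big(-\int_0^\infty\Psi(f(s,\cdot))\,ds\Big),
\]
and if, for all $x>0$,
\begin{equation}\label{eqmax}
\P[M_n\le b(n)x]\longrightarrow\exp(-\theta x^{-\alpha}),\qquad \theta=\P\Big[\sup_{n\ge1}|T_n|\le1\Big].
\end{equation}
Here $N$ is the familiar Poisson cluster process \cite[Section 4]{bs}. On the half-line, $\theta=\theta_G$. Two technical lemmas are deferred to Section \ref{seclem}.

\section{Attraction in Total Variation}

\subsection{Strong Attraction}

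Put $\nu_t=\pi(t\,\cdot)/\Fb(t)$ and $K_t(x,\cdot)=K(tx,t\,\cdot)$. The measure $\nu_t\otimes K_t$ is the rescaled law of $(X_0,X_1)$.

\begin{defn}
The chain $\bX$ is \emph{strongly attracted} to $(\nu,K^*)$ if, for every compact $W\subset\R^d\setminus\{0\}$,
\begin{equation}\label{eqsa}
\|\nu_t-\nu\|_W\to0\qquad\text{and}\qquad\|\nu_t\otimes K_t-\nu\otimes K^*\|_{W\times W}\to0\qquad(t\to\infty).
\end{equation}
On the half-line we say that $\bX$ is strongly attracted to $(\alpha,G)$.
\end{defn}

This is an averaged requirement. At every scale it leaves the kernel unrestricted on a set of small relative measure.

\begin{prop}\label{proppath}
Under \eqref{eqsa}, $\Fb$ is regularly varying with index $-\alpha$, and $\nu K^*\le\nu$ on $\R^d\setminus\{0\}$. Moreover, for each $m\ge1$:
\begin{enumerate}
\item[(a)] $\P[t^{-1}(X_0,\dots,X_m)\in\cdot\,]/\Fb(t)\to\int\nu(dx)\,\P_x[(T_0,\dots,T_m)\in\cdot\,]$ in total variation on $W^{m+1}$, for every compact $W\subset\R^d\setminus\{0\}$.
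\item[(b)] If $\bT$ almost surely avoids $0$, the law of $t^{-1}(X_0,\dots,X_m)$ given $|X_0|>t$ converges in total variation to that of $(T_0,\dots,T_m)$.
\end{enumerate}
\end{prop}

\begin{pf}
For $\lambda>1$ we have $1-\Fb(\lambda t)/\Fb(t)=\nu_t\{1<|x|\le\lambda\}\to1-\lambda^{-\alpha}$. The inequality $\nu K^*\le\nu$ follows from $\nu_tK_t=\nu_t$ on passing to the limit over compact sets. The two limits in \eqref{eqsa} give
\[
\int_W\nu_t(dx)\,\|K_t(x,\cdot)-K^*(x,\cdot)\|_W\to0 .
\]
In $\nu_t\otimes K_t\otimes\dots\otimes K_t$, replace $K_t$ by $K^*$ one factor at a time, beginning with the last. Since $\nu_t$ is invariant for $K_t$, each replacement changes the measure on $W^{m+1}$ by at most the integral above. Replacing $\nu_t$ by $\nu$ proves (a). In (b) the limit is a probability carried by the union of the sets $W^{m+1}$, so (a) suffices.
\end{pf}

On the half-line, $\nu K^*\le\nu$ means that $\EP\xi^\alpha\le1$. In \cite{rz} a kernel belongs to the domain of attraction $D(G)$ if $K(t,t\,\cdot)\wc G$. Strong attraction typically results from strengthening the mode of this convergence.

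\begin{prop}\label{propsuff}
Let the state space be $[0,\infty)$, and suppose that $K(t,t\,\cdot)\to G$ in total variation on compact subsets of $(0,\infty)$. Then $\bX$ is strongly attracted to $(\alpha,G)$ in either of the following cases.
\begin{enumerate}
\item[(a)] Near infinity, $\pi$ has a density that is regularly varying with index $-\alpha-1$.
\item[(b)] $\Fb$ is regularly varying with index $-\alpha$, $G$ is absolutely continuous on $(0,\infty)$, and $\EP\xi^\alpha=1$.
\end{enumerate}
\end{prop}

\begin{pf}
By scaling, $\sup_{x\in W}\|K_t(x,\cdot)-K^*(x,\cdot)\|_W\to0$, so only the first limit in \eqref{eqsa} needs proof. In case (a) it follows from Karamata's theorem and the uniform convergence theorem.

In case (b), let $V,W\subset(0,\infty)$ be compact intervals. The map $x\mapsto K^*(x,\cdot)$ is continuous in total variation, and $\nu_t\to\nu$ weakly on $W$. Hence $\int_W\nu_t(dx)K_t(x,\cdot)$, a measure dominated by $\nu_t$, converges to $\int_W\nu(dx)K^*(x,\cdot)$ in total variation on $V$. The latter increases to $\nu$ as $W\uparrow(0,\infty)$. Since also $\nu_t(V)\to\nu(V)$, we get $\|\nu_t-\nu\|_V\to0$.
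\end{pf}

\subsection{The Criterion}

Given $G$ with $\EP\xi^\alpha\le1$, put
\[
p=G(\{0\}),\qquad q=1-\EP\xi^\alpha .
\]
Given $X_0>t$, these are the limiting probabilities that $X_1$, respectively $X_{-1}$, is of smaller order than $t$. They measure the masses that the bivariate limit puts on the two axes. We also need \emph{Cram\'er's condition}, in the form
\begin{equation}\tag{C}
\liminf_{\omega\to\infty}\EP\big[1-\cos(\omega\log\xi)\,;\ \xi>0\big]>0 .
\end{equation}
It holds if $G$ has a non-zero absolutely continuous component, and it fails if $G$ is purely atomic. If $G\ne\pp1$, Jensen's inequality gives $\EP\log\xi<0$. Hence $T_n\to0$ and $\theta_G>0$.

\begin{thm}\label{thmmain}
Let $\alpha>0$, $G\ne\pp1$ and $\EP\xi^\alpha\le1$. Let $\mathcal C$ be the class of stationary ergodic Markov chains on $[0,\infty)$ that are strongly attracted to $(\alpha,G)$.
\begin{enumerate}
\item[(a)] If \textup{(C)} holds and $pq=0$, the tail chain governs the extremes of every chain in $\mathcal C$.
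\item[(b)] If \textup{(C)} holds and $pq>0$, there is $c=c(\alpha,G)>0$ such that every chain in $\mathcal C$ satisfies
\[
\limsup_{n\to\infty}\P[M_n\le b(n)x]\le\exp(-cx^{-\alpha}),\qquad x>0 .
\]
However, \eqref{eqmax} fails for some chain in $\mathcal C$.
\item[(c)] If \textup{(C)} fails, $\mathcal C$ contains a chain with extremal index zero: $\P[M_n\le b(n)x]\to1$ for all $x>0$.
\end{enumerate}
In particular, $\theta_G$ is the extremal index of every chain in $\mathcal C$ if and only if \textup{(C)} holds and $pq=0$.
\end{thm}

The positive assertions are proved in Section \ref{sechalf}, and the chains in (b) and (c) are built in Section \ref{secex}. For chains specified by a copula density, the theorem takes the following form.

\begin{cor}\label{corcop}
Let a real stationary ergodic Markov chain have a continuous marginal distribution, and transform the marginal to Pareto$(1)$. Suppose the transformed chain has a transition density $k$ with $t\,k(t,ty)\to g(y)$ for almost every $y$, where $g$ is a probability density on $(0,\infty)$. Then the tail chain with step density $g$ governs its extremes. In particular, the extremal index is \eqref{eqtheta} with $\alpha=1$.
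\end{cor}

\begin{pf}
Scheff\'e's lemma and Proposition \ref{propsuff} (a) give strong attraction. Here $p=0$, and (C) is the Riemann--Lebesgue lemma.
\end{pf}

\section{A Hardy Inequality for the Stationary Chain}

\subsection{Energy}

The \emph{energy} of a bounded function $f$ is
\[
\En(f)=\tfrac12\,\EP\big(f(X_1)-f(X_0)\big)^2=\pi\big(f\,(f-Kf)\big).
\]
The second equality uses only stationarity, not reversibility. The functions of interest in extreme value theory have very little energy.

\begin{lem}\label{lemenergy}
For $t>0$ and $r\ge1$, the function $h(x)=\P_x[\max_{0\le j\le r}|X_j|>t]$ satisfies
\begin{equation}\label{eqh}
\pi(h)\le(r+1)\Fb(t),\qquad \En(h)\le\P\big[|X_0|>t,\ M_{r+1}\le t\big]\le\Fb(t).
\end{equation}
If $f\ge0$ vanishes on $\{|x|\le t\}$, then $u(x)=\EP_x\exp(-\sum_{j=1}^rf(X_j))$ satisfies $\En(u)\le\Fb(t)$.
\end{lem}

\begin{pf}
Let $V\in[0,1]$ be a function of $(X_0,X_1,\dots)$, and let $V'$ be the same function of $(X_1,X_2,\dots)$. If $v(x)=\EP_xV$, then $Kv(x)=\EP_xV'$. Therefore
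\[
\En(v)=\EP\big[v(X_0)(V-V')\big]\le\EP(V-V')_+ .
\]
For $h$, the variable $(V-V')_+$ is the indicator of the event in \eqref{eqh}. For $u$, it vanishes unless $|X_{r+1}|>t$. The bound on $\pi(h)$ is a union bound.
\end{pf}

\subsection{Comparison Across Scales}

Fix a subset $\Sigma$ of the unit sphere with $\sigma(\Sigma)>0$, and put
\[
D=\{r\vartheta:1<r\le2,\ \vartheta\in\Sigma\},\qquad D'=D\cup2D,\qquad\pi_s=\pi(\,\cdot\mid sD).
\]
We say that the tail kernel satisfies a \emph{local Poincar\'e inequality} if there are $m\ge1$, $C_0<\infty$ and a compact $W\subset\R^d\setminus\{0\}$ such that, for all bounded $f$,
\begin{equation}\tag{P}
\iint_{D'\times D'}(f(x)-f(y))^2\,\nu(dx)\,\nu(dy)\le C_0\iint_{W\times W}(f(x)-f(y))^2\,\nu(dx)\,(K^*)^m(x,dy).
\end{equation}
This is immediate if, for some $\delta>0$, we have $(K^*)^m(x,\cdot)\ge\delta\nu$ on $D'$ for all $x\in D'$. On the half-line it follows from (C), by Lemma \ref{lempoinc}.

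\begin{prop}\label{prophardy}
Assume \eqref{eqsa} and \textup{(P)}. There are constants $s_0,C,C'$ and a function $\rho(s)\to0$ such that, for all $s\ge s_0$ and all $f:\R^d\to[0,1]$,
\begin{align}
\iint|f(x)-f(y)|\,\pi_s(dx)\,\pi_s(dy)&\le C\sqrt{\En(f)/\Fb(s)}+\rho(s),\label{eqosc}\\
\pi_s(f)&\le C\sqrt{\En(f)/\Fb(s)}+C'\pi(f)+\rho(s).\label{eqhardy}
\end{align}
The constant $C$ depends only on $\nu$, $K^*$ and $\Sigma$.
\end{prop}

\begin{pf}
Apply (P) to $f(s\,\cdot)$. Use Proposition \ref{proppath} (a), with larger and larger compact sets for the intermediate states. The integral on the right of (P) is then at most
\[
\EP\big(f(X_m)-f(X_0)\big)^2/\Fb(s)+o(1)\le2m^2\En(f)/\Fb(s)+o(1),
\]
uniformly in $f$ as $s\to\infty$. On the left we may replace $\nu$ by $\nu_s$, again with a uniform error $o(1)$. By the Cauchy--Schwarz inequality there are $C_1$, depending only on the limit, and $\rho(s)\to0$ with
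\begin{equation}\label{eqtwo}
\iint|f(x)-f(y)|\,\pi_s(dx)\,\pi_{is}(dy)\le C_1\sqrt{\En(f)/\Fb(s)}+\rho(s),\qquad i=1,2 .
\end{equation}
This contains \eqref{eqosc}. Choose $s_0$ so large that, for $s\ge s_0$,
\[
\rho(s)\le1/8,\qquad\Fb(2s)\le2^{-\alpha/2}\Fb(s),\qquad\pi(sD)\ge\tfrac12\nu(D)\Fb(s).
\]

Summing \eqref{eqtwo} over dyadic scales would accumulate the errors $\rho$. To avoid this, let $\med_s\in[0,1]$ be a median of $f$ under $\pi_s$. Suppose that $\Delta=\med_{2s}-\med_s>0$, and put
\[
\tilde f=1\wedge\frac{(f-\med_s)_+}{\Delta}.
\]
Then $\En(\tilde f)\le\En(f)/\Delta^2$, while $\pi_s[\tilde f=0]\ge1/2$ and $\pi_{2s}[\tilde f=1]\ge1/2$. For $\tilde f$ and $i=2$, the left side of \eqref{eqtwo} is thus at least $1/4$. Since $\rho(s)\le1/8$, we obtain
\begin{equation}\label{eqmed}
\med_{2s}-\med_s\le8C_1\sqrt{\En(f)/\Fb(s)},\qquad s\ge s_0,
\end{equation}
with no error term. The inequality is trivial if $\Delta\le0$.

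Now halve $s$ repeatedly until reaching $s'\in[s_0,2s_0)$. The corresponding right sides of \eqref{eqmed} decrease geometrically, so
\[
\med_s\le\med_{s'}+C_2\sqrt{\En(f)/\Fb(s)},
\]
where $C_2$ depends only on $C_1$ and $\alpha$. Markov's inequality gives
\[
\med_{s'}\le2\pi_{s'}(f)\le\frac{4\pi(f)}{\nu(D)\Fb(2s_0)}.
\]
Finally, a median minimizes the mean absolute deviation, so $\pi_s(|f-\med_s|)$ is at most the left side of \eqref{eqosc}. Adding these bounds proves \eqref{eqhardy}.
\end{pf}

The first inequality replaces the usual mixing hypothesis. Its use below follows the theory of asymptotically invariant sequences \cite{schmidt}.

\begin{cor}\label{corindep}
Assume \eqref{eqsa} and \textup{(P)}. If $u_n:\R^d\to[0,1]$ and $\En(u_n)\to0$, then $\pi(|u_n-\pi(u_n)|)\to0$. Consequently, every subsequential weak limit of $N_n$ has independent increments in time.
\end{cor}

\begin{pf}
Fix $s\ge s_0$. Let $c_n$ be a median of $u_n$ under $\pi_s$, and put $w_n=|u_n-c_n|$. By \eqref{eqosc}, $\limsup_n\pi_s(w_n)\le\rho(s)$. Also $\En(w_n)\to0$, so $\EP|w_n(X_j)-w_n(X_0)|\to0$ for each $j$. For fixed $L$, stationarity therefore gives
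\[
\EP\Big[w_n(X_0)\,\frac1L\sum_{j=1}^L\mathbf 1_{sD}(X_j)\Big]-\pi(w_n\mathbf 1_{sD})\to0 .
\]
By ergodicity, the average in brackets tends to $\pi(sD)$ in $L^1$ as $L\to\infty$. Hence $\pi(w_n)-\pi_s(w_n)\to0$, and $\limsup_n\pi(|u_n-\pi(u_n)|)\le2\rho(s)$. Let $s\to\infty$.

For the second assertion, let $f\ge0$ vanish near the origin, let $r_n$ be arbitrary, and put $V_n=\exp(-\sum_{j=1}^{r_n}f(X_j/b(n)))$. By Lemma \ref{lemenergy}, $u_n(x)=\EP_xV_n$ has energy tending to zero. By the Markov property, the covariance of $V_n$ with any $[0,1]$-valued function of $(X_j)_{j\le0}$ is at most $\pi(|u_n-\pi(u_n)|)\to0$ in absolute value. By induction, joint Laplace functionals over finitely many consecutive time intervals factorize in the limit.
\end{pf}

\section{Convergence of the Point Processes}

\subsection{From Clusters to Point Processes}

We use the following strong form of the anticlustering condition: whenever $t_i\to\infty$ and $r_i\Fb(t_i)\to0$,
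\begin{equation}\tag{AC}
\lim_{L\to\infty}\limsup_{i\to\infty}\P\Big[\max_{L\le j\le r_i}|X_j|>t_i\ \Big|\ |X_0|>t_i\Big]=0 .
\end{equation}
The next result is a version of the standard argument \cite{obrien,dh,bs}, arranged for the kind of independence that Corollary \ref{corindep} provides.

\begin{prop}\label{proppp}
Suppose that $\Fb$ is regularly varying with index $-\alpha$, and that for each $m$ the law of $t^{-1}(X_0,\dots,X_m)$ given $|X_0|>t$ converges weakly to that of $(T_0,\dots,T_m)$. Suppose also that \textup{(AC)} holds and that every subsequential limit of $N_n$ has independent increments in time. Then the tail chain governs the extremes of $\bX$.
\end{prop}

\begin{pf}
The mean measures of $N_n$ converge vaguely to $ds\times\nu$. So $(N_n)$ is tight, and any subsequential limit $N'$ has mean measure at most $ds\times\nu$. The process $N'$ has stationary independent increments. Thus, for continuous $f\ge0$ of compact support, the Laplace transform of $\int_{(0,s]}\int f(y)\,N'(dv,dy)$ at $1$ has the form $e^{-s\psi(f)}$. We show that $\psi=\Psi$.

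Let $f$ vanish on $\{|x|\le\delta\}$, and put $V_k=\exp(-\sum_{j=1}^kf(X_j/b(n)))$. Telescoping and stationarity give
\[
1-\EP V_r=\sum_{k=0}^{r-1}\EP\big[\big(1-e^{-f(X_0/b(n))}\big)V_k\big].
\]
For fixed $L$, the $L$th term multiplied by $n$ tends to $\Psi_L(f)$. For $L\le k<r$, the $k$th term differs from the $L$th by at most
\[
\P\Big[|X_0|>\delta b(n),\ \max_{L\le j\le r}|X_j|>\delta b(n)\Big].
\]
By (AC), it follows that $(n/r_n)(1-\EP V_{r_n})\to\Psi(f)$ whenever $r_n\to\infty$ and $r_n/n\to0$. Take $r_n=\lfloor s_nn\rfloor$, with $s_n\downarrow0$ sufficiently slowly along the subsequence defining $N'$. The same quantity then tends to $\lim_{s\downarrow0}(1-e^{-s\psi(f)})/s=\psi(f)$.

This identifies the law of $N'$ as that of $N$. Finally, $(0,1]\times\{|y|>x\}$ is a continuity set for $N$. Letting $f$ increase to $\infty\cdot\mathbf 1_{\{|y|>x\}}$, for which $\Psi$ equals $\theta x^{-\alpha}$, gives \eqref{eqmax}.
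\end{pf}

\subsection{Chains in $\R^d$}

Apart from strong attraction and ergodicity, the hypotheses of the following theorem concern only the limit.

\begin{thm}\label{thmrd}
Let $\bX$ be strongly attracted to $(\nu,K^*)$, and assume \textup{(P)}. Suppose that, almost surely, $T_n\ne0$ for all $n$ and $T_n\to0$. Suppose also that, for each $\Sigma'\subset\Sigma$ with $\sigma(\Sigma')>0$, almost surely $T_n/|T_n|\in\Sigma'$ infinitely often. Then \textup{(AC)} holds, and the tail chain governs the extremes of $\bX$.
\end{thm}

\begin{pf}
In view of Proposition \ref{proppath} (b), Corollary \ref{corindep} and Proposition \ref{proppp}, it suffices to prove (AC). If (AC) fails, there are $\eta>0$ and sequences $t_i\to\infty$, $L_i\to\infty$ and $r_i$, with $r_i\Fb(t_i)\to0$, such that
\begin{equation}\label{eqcontra}
\P\Big[\max_{L_i\le j\le r_i}|X_j|>t_i\ \Big|\ |X_0|>t_i\Big]\ge3\eta\qquad\text{for all }i.
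\end{equation}
Let $h_i$ be the function of Lemma \ref{lemenergy} for $t_i$ and $r_i$. Passing to a subsequence, we may assume that $h_i(t_i\,\cdot)$ converges to some $g$ in the weak$^*$ topology of $L^\infty(\nu)$, with $0\le g\le1$.

Apply \eqref{eqhardy} to $h_i$ with $s=2^{-j}t_i$, and let $i\to\infty$. By \eqref{eqh} and \eqref{eqsa},
\[
\int_Dg(2^{-j}x)\,\nu(dx)\le C\nu(D)\,2^{-\alpha j/2},\qquad j\ge0 .
\]
These bounds are summable. Hence $\gamma_j(\vartheta)=\int_1^2g(2^{-j}r\vartheta)\,dr$ tends to zero for $\sigma$-almost every $\vartheta\in\Sigma$. By Egorov's theorem, the convergence is uniform on some $\Sigma'\subset\Sigma$ with $\sigma(\Sigma')>0$. For $A>1$ and $u>0$,
\[
\EP g(uY\vartheta)\le A^{-\alpha}+\alpha A\sum_j\gamma_j(\vartheta),
\]
where the sum is over the at most $2+\log_2A$ indices $j$ for which $(2^{-j},2^{1-j}]$ meets $[u,uA]$. We can therefore choose $u_0>0$ with
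\begin{equation}\label{eqsmall}
\EP g(uY\vartheta)\le\eta\qquad\text{for }0<u\le u_0,\ \vartheta\in\Sigma'.
\end{equation}

For a path $(x_n)$, let $\tau$ be the first $n\ge1$ with $0<|x_n|\le u_0|x_0|$ and $x_n/|x_n|\in\Sigma'$. For the tail chain, $\tau$ is almost surely finite and is a function of $\Theta$ alone. Thus \eqref{eqsmall} gives $\EP g(T_\tau)\le\eta$. Choose $L$ such that $\P[\tau>L]<\eta$ for the tail chain.

Once $L_i\ge L$, the strong Markov property bounds the probability in \eqref{eqcontra} by
\[
\P\big[\tau>L\ \big|\ |X_0|>t_i\big]+\EP\big[h_i(X_\tau)\,;\,\tau\le L\ \big|\ |X_0|>t_i\big].
\]
By Proposition \ref{proppath} (b), this differs by $o(1)$ from
\[
\P[\tau>L]+\EP[h_i(t_iT_\tau)\,;\,\tau\le L],
\]
computed for the tail chain. Since $\nu K^*\le\nu$, the law of $T_\tau$ on $\{\tau\le L\}$ has a density in $L^1(\nu)$. The last expectation therefore tends to $\EP[g(T_\tau)\,;\,\tau\le L]\le\eta$. The limit of the bound is less than $2\eta$, which contradicts \eqref{eqcontra}.
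\end{pf}

The theorem applies to chains of order $d$ through the vectors $(X_n,\dots,X_{n+d-1})$. Suppose that $\nu$ and the limiting conditional law of the next observation have positive continuous densities on the open orthant. Then (P) holds with $m=d$ for any compact $\Sigma$ of positive measure in that orthant. What remains to be checked is that the tail chain tends to zero and that its direction is recurrent.

\subsection{Chains on the Half-Line}\label{sechalf}

\begin{pf}[Proof of the positive assertions of Theorem \ref{thmmain}]
Assume (C). By Lemma \ref{lempoinc}, (P) holds with $\Sigma=\{1\}$.

(a) If $p=0$, Theorem \ref{thmrd} applies directly. Suppose instead that $q=0$. A change of variables gives
\begin{equation}\label{eqdual}
\int\nu_\alpha(dx)\,\EP\big[\varphi(x,x\xi)\,;\,\xi>0\big]=\int\nu_\alpha(dy)\,\EP\big[\xi^\alpha\varphi(y/\xi,y)\,;\,\xi>0\big]
\end{equation}
for $\varphi\ge0$. So the reversed chain $(X_{-n})$, which is stationary, ergodic and Markov, is strongly attracted to $(\alpha,\widetilde G)$, where
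\[
\widetilde G=\EP\big[\xi^\alpha\pp{1/\xi}\,;\,\xi>0\big]+q\,\pp0 .
\]
Condition (C) fails precisely when $e^{i\omega_k\log\xi}\to1$ in $G$-measure on $(0,\infty)$ for some sequence $\omega_k\to\infty$. This property is unaffected by inversion and by an equivalent change of measure, so $\widetilde G$ satisfies (C). Since $\widetilde G(\{0\})=0$, its tail chain governs the extremes of the reversed chain. The law of the limit process on a bounded time interval is invariant under reversal of time. By Lemma \ref{lemrev}, $G$ and $\widetilde G$ give the same functional $\Psi$, and hence the same $\theta$. This proves (a).

(b) Fix $x>0$. Put $t=b(n)x$, let $r=r_n=o(n)$, and take $h$ as in Lemma \ref{lemenergy}. Then $h=1$ on $tD$ and $\pi(h)\to0$. With $c=C^{-2}$, inequalities \eqref{eqhardy} and \eqref{eqh} give
\[
\P[X_0>t,\ M_{r+1}\le t]\ge\En(h)\ge(c-o(1))\Fb(t).
\]
Decomposing according to the last exceedance, we get $\P[M_r>t]\ge(c-o(1))\,r\Fb(t)$. By Corollary \ref{corindep}, any subsequential limit of $N_n$ has no point in $(0,s]\times(x,\infty]$ with a probability of the form $e^{-s\psi}$. Taking $r_n/n\to0$ slowly, as in Proposition \ref{proppp}, shows that $\psi\ge cx^{-\alpha}$. This is the asserted bound.
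\end{pf}

\subsection{Monotone Kernels}

A kernel on $[0,\infty)$ is \emph{monotone} if $K(x,(y,\infty))$ is non-decreasing in $x$ for each $y$. For such kernels only monotone functions need be compared across scales, and weak convergence is enough.

Recall from \cite{rz} the \emph{regularity condition}: $K(tu_t,t\,\cdot)\wc\pp0$ whenever $u_t\to0$. By \cite[Proposition 5.1(c)]{rz}, this condition, $K\in D(G)$ and regular variation of $\Fb$ together imply the weak convergence of conditional finite-dimensional distributions required in Proposition \ref{proppp}. For a stationary chain they also imply $\EP\xi^\alpha\le1$ \cite[Section 5.1]{rz}.

\begin{thm}\label{thmmono}
Let $K\in D(G)$ be monotone, with $G\ne\pp1$, and let $\Fb$ be regularly varying with index $-\alpha<0$. Then the tail chain governs the extremes of $\bX$.
\end{thm}

\begin{pf}
If $u_t\to0$, then $K(tu_t,\cdot)$ is eventually stochastically smaller than $K(t\delta,\cdot)$, for every $\delta>0$. This gives the regularity condition, so the results just quoted apply.

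Choose $\lambda>1$ with $\P[\xi<\lambda^{-2}]>0$. There are $c_1>0$ and $s_0$ such that $\P[X_0>\lambda s,\ X_1\le s]\ge c_1\Fb(s)$ for $s\ge s_0$. For non-decreasing $f$ with values in $[0,1]$, it follows that
\[
f(\lambda s)-f(s)\le\sqrt{2\En(f)/(c_1\Fb(s))},\qquad s\ge s_0 .
\]
Summing over scales as before, and using $f(\lambda s_0)\le\pi(f)/\Fb(\lambda s_0)$, we get
\[
f(s)\le C\sqrt{\En(f)/\Fb(s)}+C'\pi(f).
\]
The functions $h_i$ of Lemma \ref{lemenergy} for $t_i$ and $r_i$ are non-decreasing. Hence $\limsup_ih_i(\delta t_i)\le C\delta^{\alpha/2}$. The upper limit in (AC) is thus at most $\P[T_L\ge\delta]+C\delta^{\alpha/2}$. Letting $L\to\infty$ and then $\delta\to0$ proves (AC).

Next let $f$ be a non-decreasing step function vanishing near $0$. The functions $u_n$ in the second part of the proof of Corollary \ref{corindep} are then monotone. By Helly's theorem, every subsequence has a further subsequence converging pointwise. The limit has zero energy, so it is $\pi$-almost surely constant by ergodicity. Thus $\pi(|u_n-\pi(u_n)|)\to0$, and the Laplace functionals factorize as before. These test functions determine the joint law of the numbers of points above finitely many levels. So limits of $N_n$ have independent increments, and Proposition \ref{proppp} applies.
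\end{pf}

\section{Examples}\label{secex}

The first two examples complete the proof of Theorem \ref{thmmain}. They use the fact that a finite measure $J$ on $[0,\infty)^2$ with equal marginals is, after normalization, the law of $(X_0,X_1)$ for a stationary Markov chain. In this section $\nu$ denotes $\nu_\alpha$ restricted to $(1,\infty)$, and $\Lambda$ is the restriction of $\nu_\alpha\otimes K^*$ to $(1,\infty)^2$. The marginals of $\Lambda$ satisfy $\Lambda_0\le(1-p)\nu$ and $\Lambda_1\le(1-q)\nu$. In each example $0$ is a recurrent atom, and the chain is aperiodic and positive Harris. States not mentioned are sent to $0$.

The first chain stores a large value as its reciprocal, as in \cite[Example 6.2]{rz}, but waits before releasing it.

\begin{exnum}\label{exaxes}
Let $pq>0$ and $\kappa=\frac12\min(p,q)$. Define
\begin{align*}
J={}&\Lambda+\big((1-\kappa)\nu-\Lambda_0\big)\otimes\pp0+\pp0\otimes\big((1-\kappa)\nu-\Lambda_1\big)+\pp{(0,0)}\\
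&+\kappa\int\big(\pp{(x,1/x)}+\pp{(1/x,x)}+(\log x)\,\pp{(1/x,1/x)}\big)\,\nu(dx).
\end{align*}
The marginals agree, and equal $\nu$ on $(1,\infty)$. Since $J=\Lambda$ on $(1,\infty)^2$, the chain is strongly attracted to $(\alpha,G)$. From $x>1$ it follows the tail chain until the latter leaves $(1,\infty)$. A part $\kappa$ of the probability of a step to $0$ is diverted to $1/x$. There the chain waits for a geometric time of mean $1+\log x$, and then returns to $x$.

Let $r=\lfloor(\log t)^2\rfloor$, and condition on $X_0>t$. Up to an error $o(1)$, the event $\{M_r\le t\}$ is contained in the event that the coupled tail chain does not exceed the threshold again. That event has probability $\theta_G$. It includes a first step to $1/X_0$, which has probability $\kappa$ and is followed by a return to $X_0$ before time $r$ with probability tending to one. Hence
\[
\P[M_r\le t\mid X_0>t]\le\theta_G-\kappa+o(1).
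\]
Considering the last exceedance before time $n$, we find
\[
\P[M_n>t]\le r\Fb(t)+n\Fb(t)\big(\theta_G-\kappa+o(1)\big).
\]
Thus $\limsup_n\P[M_n>b(n)x]\le(\theta_G-\kappa)x^{-\alpha}$, which contradicts \eqref{eqmax} for large $x$.

This kernel belongs to $D(G)$. It also satisfies the regularity condition, because the probability of a step from $1/x$ to $x$ tends to zero. The returns are therefore invisible in all finite-dimensional limits. \qed
\end{exnum}

When (C) fails, the tail chain nearly preserves a rapidly oscillating phase. The phase can be used to build barriers that affect only a small fraction of the transitions at each level.

\begin{exnum}\label{excramer}
Let $G\ne\pp1$ violate (C), and let $\mu$ be the law of $\log\xi$ on $\{\xi>0\}$. For each $k\ge1$ we can choose $\omega_k\ge1$ such that
\[
\mu\{s:\operatorname{dist}(\omega_ks,\Z)>k^{-2}\}\le1/k .
\]
Let $\phi_k(y)$ be the fractional part of $\omega_ky$, and put
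\[
U_k=\{y\in\R:y\le k^2+k\phi_k(y)\}.
\]
Then $(-\infty,k^2]\subset U_k\subset(-\infty,k^2+k)$, so the sets $U_k$ increase. With $U_0=(-\infty,0]$, the blocks $B_k=\exp(U_k\setminus U_{k-1})$ partition $(1,\infty)$.

We claim that, for each compact $W\subset(0,\infty)$,
\begin{equation}\label{eqcut}
\Lambda\{(x,x')\in(tW)^2:\ x,x'\text{ lie in different blocks}\}=o(t^{-\alpha}).
\end{equation}
We may take $\log(tW)=I=[v-a,v+a]$, where $v=\log t$ and $a$ is fixed. On $I$, the measure $t^\alpha\nu$ has a bounded density in logarithmic coordinates. For large $t$, at most one set $U_k$ can separate two points of $I$, and $k\to\infty$ with $t$.

Suppose that $U_k$ separates $y$ and $y+s$ in $I$, and that $\operatorname{dist}(\omega_ks,\Z)\le k^{-2}$. Then either $\phi_k(y)$ is within $k^{-2}$ of $\{0,1\}$, or $|\phi_k(y+s)-\phi_k(y)|\le k^{-2}$. In the second case, separation forces $|y-k^2-k\phi_k(y)|\le2a+1$, and so
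\[
|k\phi_k(y)-(v-k^2)|\le3a+1 .
\]
In both cases $\phi_k(y)$ lies in a union of three intervals of total length $O(1/k)$. As $\phi_k$ has period at most one, such points $y\in I$ have Lebesgue measure $O(1/k)$. The remaining values of $s$ have $\mu$-measure at most $1/k$. This proves \eqref{eqcut}.

Let $\Lambda^k$ be the restriction of $\Lambda$ to $B_k^2$, with marginals $\Lambda^k_0$ and $\Lambda^k_1$, and let $\nu^k$ be the restriction of $\nu$ to $B_k$. Put $z_k=1/(k+1)$ and $w_k=2^{-k}e^{-\alpha(k+1)^2}$, and define
\[
J=\pp{(0,0)}+\sum_{k\ge1}\Big(\Lambda^k+(\nu^k-\Lambda^k_0)\otimes\pp{z_k}+\pp{z_k}\otimes(\nu^k-\Lambda^k_1)+w_k\big(\pp{(0,z_k)}+\pp{(z_k,0)}\big)\Big).
\]
The marginals agree, and equal $\nu$ on $(1,\infty)$. By \eqref{eqcut}, the chain is strongly attracted to $(\alpha,G)$. Inside $B_k$ it follows the tail chain, which eventually leaves $B_k$. It then moves to $z_k$, and from there either re-enters $B_k$ or moves to $0$.

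Let $k^2\le\log t<(k+1)^2$. An exceedance of $t$ requires a visit to $H_k=\bigcup_{j\ge k}(B_j\cup\{z_j\})$, and this set can be entered only from $0$. Since $J$ has total mass at least one,
\[
\P[M_n>t]\le\pi(H_k)+n\sum_{j\ge k}w_j\le\pi(H_k)+2^{1-k}nt^{-\alpha}.
\]
For $t=b(n)x$ the right side tends to zero, so the extremal index is zero. \qed
\end{exnum}

The same construction with the single block $(1,\infty)$ shows that the class $\mathcal C$ is never empty. The last example shows that weak convergence cannot replace convergence in total variation in Theorem \ref{thmmain} (a), even if $G$ has a smooth density.

\begin{exnum}\label{exweak}
Let $G$ be any law with $\EP\xi^\alpha<1$, and put $\Pi_n=\xi_1\cdots\xi_n$ and $a(y)=1/(2+\log y)$. Consider a chain whose states are $0$, the numbers $1/y$ with $y>1$, and the pairs $(x,y)\in(1,\infty)^2$. Call $y$ the label. The transitions are as follows.
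\begin{itemize}
\item From $0$, move to $1/y$, where the law of $y$ is proportional to $y^{-1}\nu(dy)$.
\item From $1/y$, move to $(y,y)$ with probability $a(y)$, move to $0$ with probability $a(y)/y$, and otherwise stay.
\item From $(x,y)$, move to $(x\xi,y)$ if $x\xi>1$, and otherwise to $1/y$.
\end{itemize}
An invariant measure gives mass $\int y^{-1}\nu(dy)$ to $0$ and mass $\nu(dy)/a(y)$ to $1/y$. On the pairs it is the occupation measure of excursions started at $(y,y)$ at rate $\nu(dy)$. It is finite, because the mean length of such an excursion is at most $\sum_n1\wedge\big(y^\alpha(\EP\xi^\alpha)^n\big)=O(1+\log y)$. The mass of $\{x>t\}$ is
\[
\sum_{n\ge0}\int\nu(dy)\,\P\Big[y\Pi_n>t,\ \min_{j\le n}y\Pi_j>1\Big]\sim t^{-\alpha}\sum_{n\ge0}\EP\Pi_n^\alpha,
\]
by the substitution $y=tv$ and monotone convergence. The part with label $y\le\delta t$ is at most $t^{-\alpha}\beta(\delta)$, where $\beta(\delta)=\sum_n\EP[\Pi_n^\alpha\,;\,\Pi_n>1/\delta]\to0$ as $\delta\to0$.

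Now identify the pairs with points of $(1,\infty)$, by a Borel isomorphism that maps $(j,j+1]\times(1,\infty)$ onto $(j,j+1]$ for each integer $j\ge1$. This changes $x$ by at most one. The resulting chain on $[0,\infty)$ has $K\in D(G)$ and a regularly varying stationary law. It satisfies the regularity condition, because $a(y)\to0$.

The label changes only at $0$. Splitting exceedances according to the label gives, for a constant $C$,
\[
\P[M_n>t+1]\le Cnt^{-\alpha}\beta(\delta)+\pi[\text{label}>\delta t]+Cn\int_{\delta t}^\infty y^{-1}\nu(dy).
\]
Take $t+1=b(n)x$, let $n\to\infty$, and then let $\delta\to0$. The extremal index is zero, although $\theta_G>0$. \qed
\end{exnum}

\section{Concluding Remarks}

For strongly attracted chains on the half-line, there are exactly two ways in which the tail chain can misrepresent the clusters. The state may carry a nearly conserved phase, which Cram\'er's condition excludes. Or the chain may leave the extreme states abruptly and re-enter them abruptly at a related height, which $pq=0$ excludes. Example \ref{exaxes} shows that the second mechanism cannot be described by the boundary distribution of \cite{rz}, since that distribution is $\pp0$ there.

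Two questions are left open. In case (b) of Theorem \ref{thmmain} we have not determined the exact range of possible extremal indices. In dimension $d>1$, Theorem \ref{thmrd} gives sufficient conditions only.

\section{Appendix: Technical Lemmas}\label{seclem}

The first lemma localizes the Fourier form of Cram\'er's condition.

\begin{lem}\label{lempoinc}
On the half-line, \textup{(C)} implies \textup{(P)} with $\Sigma=\{1\}$ and $m=1$.
\end{lem}

\begin{pf}
We use logarithmic coordinates, in which $\nu_\alpha$ is comparable to Lebesgue measure on compact sets. Let $\mu$ be the law of $\log\xi$ restricted to $[-a,a]$. Take $a\ge2$ so large that $\Phi(\omega)=\int(1-\cos\omega s)\,\mu(ds)$ has a positive lower limit at infinity. Put $I=[-a,a]$, which contains $\log D'$. Below, $C$ denotes constants depending only on $a$ and $\mu$.

The function $\Phi$ has no zero $\omega\ne0$, since it would then vanish at all integer multiples of $\omega$. Near the origin it is comparable to $\omega^2$. Hence
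\[
\int_{-2a}^{2a}(1-\cos\omega s)\,ds\le C\Phi(\omega)\qquad\text{for all }\omega,
\]
and Plancherel's theorem gives, for $\varphi\in L^2(\R)$,
\begin{equation}\label{eqplanch}
\iint_{I\times I}(\varphi(x)-\varphi(y))^2\,dx\,dy\le C\iint(\varphi(y+s)-\varphi(y))^2\,\mu(ds)\,dy .
\end{equation}

Let $f$ be bounded. Subtracting a constant, assume $\int_If=0$. For $L\ge a$ put
\[
Q_L=\int_{-3L}^{3L}\int(f(y+s)-f(y))^2\,\mu(ds)\,dy .
\]
Let $\chi:\R\to[0,1]$ be $L^{-1}$-Lipschitz, equal to $1$ on $[-L,L]$ and to $0$ outside $[-2L,2L]$. Applying \eqref{eqplanch} to $\chi f$ gives
\begin{equation}\label{eqcutoff}
\int_If^2\le CQ_L+CL^{-2}\int_{-3L}^{3L}f^2 .
\end{equation}

Choose $a_0>0$ with $\mu\{|s|\ge a_0\}>0$, and fix $s$ with $a_0\le|s|\le a$. From any $y\in[-3L,3L]$, at most $CL$ steps of length $|s|$ towards the origin lead to a point of $I$. Each endpoint and each step is used by at most $CL$ starting points. The Cauchy--Schwarz inequality along these paths yields
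\[
\int_{-3L}^{3L}f^2\le CL\int_If^2+CL^2\int_{-3L}^{3L}(f(y+s)-f(y))^2\,dy .
\]
Average over such $s$ with respect to $\mu$, and substitute in \eqref{eqcutoff}. This gives
\[
\int_If^2\le CQ_L+CL^{-1}\int_If^2 .
\]
For large $L$ the last term can be absorbed on the left. Then (P) holds with $W=[e^{-4L},e^{4L}]$.
\end{pf}

The second lemma is the invariance of the cluster functional under time reversal.

\begin{lem}\label{lemrev}
The laws $G$ and $\widetilde G$ of Section \ref{sechalf} define the same functional $\Psi$.
\end{lem}

\begin{pf}
Put $\varphi=1-e^{-f}$. For a finite non-empty set $S\subset\Z$ with least element $i_0$, let
\[
c(S)=\int\nu_\alpha(dx)\,\EP_x\prod_{i\in S}\varphi(T_{i-i_0}),
\]
and define $\tilde c(S)$ in the same way from $\widetilde G$. Since $\varphi(0)=0$, only paths that remain positive contribute. Repeated use of \eqref{eqdual} therefore gives $\tilde c(S)=c(-S)$. Expanding the products of the factors $1-\varphi(T_j)$, and grouping sets by their least element, we have
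\[
\sum_{k=0}^{r-1}\Psi_k(f)=\sum_{\emptyset\ne S\subset\{1,\dots,r\}}(-1)^{|S|-1}c(S).
\]
The right side is unchanged by reflecting $\{1,\dots,r\}$, so it is the same for $G$ and $\widetilde G$. Divide by $r$ and let $r\to\infty$.
\end{pf}

\end{document}
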